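\documentclass[preprint,10pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{The optimal Saint-Venant decay rate for two-dimensional\\
non-divergence equations with measurable coefficients}
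\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate of decay of periodic boundary layers, and of Neumann end effects in
a strip, for planar equations
\[
 a:D^2u=0,\qquad I\le a\le KI,
\]
with arbitrary measurable coefficients. For every $K>1$, a bounded solution in $\{x>0\}$ which is
$2\pi$-periodic in $y$ converges to a constant at least as fast as $e^{-\mu_Kx}$, where
\[
 \mu_K=\frac1\pi\left(\frac{(K+1)^2}{K}\arctan\frac1{\sqrt K}-\frac{K-1}{\sqrt K}\right).
\]
This rate is attained by a laminated medium, and it is strictly slower than every rate produced by
constant coefficients. At this rate there is only one asymptotic profile, up to amplitude and
translation. The proof rests on a two-point maximum principle: the modulus of continuity of a
solution in a fixed direction is a subsolution of Pucci's maximal equation with the same constant
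$K$. The same principle gives the sharp bound for the tangential derivative of a bounded solution
in a half-plane. We also show that the optimal vanishing order of solutions with $n$-fold
rotational symmetry is asymptotic to $n\mu_K$.
\end{abstract}

\begin{keyword}
non-divergence equations \sep measurable coefficients \sep Saint-Venant principle \sep
boundary layers \sep Pucci operators \sep two-point maximum principle
\MSC[2020] 35J15 \sep 35B40 \sep 35B50 \sep 35B53 \sep 35D40
\end{keyword}

\end{frontmatter}

\section{Introduction}

We study uniformly elliptic equations in two variables,
\begin{equation}\label{eq:main}
 a(x,y):D^2u=0,\qquad a=a^T,\qquad I\le a\le KI,
\end{equation}
in which the matrix $a$ is only measurable. The solution is defined for $x>0$ and satisfies
\begin{equation}\label{eq:periodic}
 u(x,y+2\pi)=u(x,y).
\end{equation}
By reflection, this includes the half-strip $0<y<\pi$ with the Neumann condition on its sides.
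A bounded solution converges exponentially fast to a constant as $x\to\infty$. We ask for the best
exponent that is valid for all coefficients with a given ellipticity ratio $K$.

Estimates of this kind are known as Saint-Venant principles; see the survey of Horgan and Knowles
\cite{HK}. They also control boundary layers in the periodic homogenization of non-divergence
equations \cite{BDLS,BM,FK}, where the exponent obtained from H\"older estimates is not explicit.
In the plane, the quasiregularity of the gradient, which goes back to Morrey \cite{Morrey}, gives
the exponent $1/K$. The solution $e^{-x/\sqrt K}\sin y$ shows that the exponent cannot exceed
$K^{-1/2}$. To our knowledge, the optimal value has not been determined.

Under Dirichlet conditions, optimal exponents are classical. They are those of the positive
solutions of Pucci's extremal equations \cite{Pucci}, constructed in cones by Miller \cite{Miller}
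and Oddson \cite{Oddson}. Optimal interior exponents are known for planar equations in divergence
form, by Piccinini and Spagnolo \cite{PS}, and for autonomous Beltrami equations, by Huang and Zhu
\cite{HuangZhu}. For \eqref{eq:main}, Baernstein and Kovalev \cite{BK} improved Morrey's H\"older
exponent for the gradient and conjectured that the best exponent is that of a particular
homogeneous solution. Their lower bound was recently improved by Hou and Zhu \cite{HouZhu}.

The periodic problem shares two difficulties with this conjecture. First, a decaying solution
changes sign, and its nodal lines are free to bend. There is therefore no fixed region on which a
positive barrier can be used. Second, the extremal solution satisfies the maximal Pucci equation
on one side of its nodal lines and the minimal equation on the other. It is not a single Fourier
mode, and it is neither a subsolution nor a supersolution for the whole class \eqref{eq:main}.

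Our first tool removes the nodal lines from the problem. We consider
\[
 w(x,d)=\max_{m\in\R}\,\bigl[u(x,m+d)-u(x,m-d)\bigr],
\]
which vanishes on the fixed lines $d=0$ and $d=\pi$. After division by $a_{11}$, a coefficient
matrix is described by one point $\tau$ of the upper half-plane. The matrices of ellipticity ratio
at most $K$ fill a Euclidean disc that is symmetric about the imaginary axis. Doubling the
variables replaces the coefficients at the two points by the midpoint of $\tau_1$ and
$-\overline{\tau_2}$. This midpoint lies in the same disc, so $w$ is a subsolution of the maximal
equation with no loss in $K$. The Dirichlet barrier then applies to $w$.

The doubling technique is that of Ishii and Lions \cite{IL}. Its probabilistic counterpart is the
reflection coupling of Lindvall and Rogers \cite{LR}, and its use for sharp moduli of continuity
is due to Andrews and Clutterbuck \cite{AC} in the parabolic setting. The point here is that in two
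variables it is exact for measurable coefficients, provided that the two points are kept on one
vertical line.

Our second tool is the strict convexity of the disc. The distance from the midpoint to the boundary
of the disc controls the motion of the centre $m$. This lets us add a penalty in $m$ and still
retain the differential inequality. The strong maximum principle then shows that the nodal lines of
an extremal solution are straight, and identifies the asymptotic profile.

The periodic and Neumann problems are thus solved for every $K$. The conjecture of Baernstein and
Kovalev itself is not proved here. For singularities at a point we obtain only the asymptotically
sharp statement of Theorem~\ref{thm:rotation}. Section~2 contains the hypotheses and the results.
The two-point principle is proved in Section~3. The extremal solution and the decay estimate are
treated in Section~4, and the asymptotic results in Section~5.

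\section{Assumptions and main results}

We fix $K>1$. Unless stated otherwise, constants denoted by $C$ depend only on $K$. For a symmetric
$2\times2$ matrix $X$, Pucci's operators are
\[
 \Mp(X)=\max_{I\le a\le KI}a:X,\qquad \Mm(X)=-\Mp(-X).
\]
The following symbols are used throughout.

\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Symbol} & \textbf{Meaning}\\
\midrule
$\kappa$ & the number $(K-1)/(2\sqrt K)$\\
$\omega_u(x)$ & oscillation of $y\mapsto u(x,y)$\\
$Z_u(x,d,m)$ & the difference $u(x,m+d)-u(x,m-d)$\\
$\mu=\mu_K$ & optimal decay rate\\
$U(x,y)=e^{-\mu x}g(y)$ & extremal solution\\
\bottomrule
\end{tabular}
\end{center}

\begin{definition}
For an open set $\Omega\subset\R^2$, let $\cS_K(\Omega)$ be the set of continuous functions
satisfying
\[
 \Mm(D^2u)\le0\le\Mp(D^2u)\qquad\text{in }\Omega
\]
in the viscosity sense. We also set
\begin{equation}\label{eq:mu}
 \mu_K=\frac1\pi\left(\frac{(K+1)^2}{K}\arctan\frac1{\sqrt K}-\frac{K-1}{\sqrt K}\right).
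\end{equation}
\end{definition}

By the Bony--Lions maximum principle \cite{Lions}, every $W^{2,2}_{\rm loc}$ solution of
\eqref{eq:main} belongs to $\cS_K$. So does every viscosity solution of a fully nonlinear equation
$F(D^2u,x,y)=0$ with $F(0,x,y)=0$ and ellipticity constants $1$ and $K$. The class $\cS_K$ is
preserved by similarities of the plane, by multiplication by real constants and by addition of
affine functions.

\begin{assumption}[Periodic setting]\label{ass}
The function $u$ belongs to $\cS_K((0,\infty)\times\R)$, satisfies \eqref{eq:periodic}, and
\[
 \omega_u(x)=o(e^{\mu x})\qquad\text{as }x\to\infty .
\]
\end{assumption}

\begin{theorem}[Extremal solution]\label{thm:extremal}
There is an odd $2\pi$-periodic function $g\in C^{1,1}(\R)\setminus C^2(\R)$, smooth and concave on
$[0,\pi]$ and positive in $(0,\pi)$, such that $U(x,y)=e^{-\mu x}g(y)$ satisfies
\[
 \Mp(D^2U)=0\qquad\text{in }\R\times(0,\pi).
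\]
Moreover $U$ solves \eqref{eq:main} almost everywhere in $\R^2$, with a periodic matrix $a$
depending only on $y$.
\end{theorem}

\begin{theorem}[Optimal decay]\label{thm:decay}
Let $u$ satisfy Assumption~\ref{ass}. Then the quantity
\begin{equation}\label{eq:amplitude}
 A_u(x)=\sup_{m\in\R,\ 0<d<\pi}\frac{u(x,m+d)-u(x,m-d)}{2U(x,d)}
\end{equation}
is finite and nonincreasing for $x>1$. There are constants $b_0,b_1$ such that
\begin{equation}\label{eq:decay}
 |u(x,y)-b_0-b_1x|\le Ce^{-\mu x}\max_{[1,3]}\omega_u
 \qquad\text{for }x\ge2,\ y\in\R,
\end{equation}
and $b_1=0$ if $u$ is bounded. The number $\mu$ cannot be increased, either in \eqref{eq:decay} or
in the growth condition of Assumption~\ref{ass}.
\end{theorem}

\begin{corollary}[Saint-Venant principle]\label{cor:neumann}
Let $u\in W^{2,2}_{\rm loc}((0,\infty)\times[0,h])$ be a bounded solution of \eqref{eq:main} with
$\partial_yu=0$ on $y=0$ and $y=h$. Then, for some constant $b_0$,
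\[
 |u(x,y)-b_0|\le Ce^{-\pi\mu x/h}\osc u .
\]
The exponent is optimal.
\end{corollary}

\begin{theorem}[Asymptotic profile]\label{thm:profile}
In the situation of Theorem~\ref{thm:decay}, let $A_\infty=\lim_{x\to\infty}A_u(x)$. Then
\[
 \lim_{x\to\infty}\ \min_{m\in\R}\ \max_{y\in\R}
 \bigl|e^{\mu x}\bigl(u(x,y)-b_0-b_1x\bigr)-A_\infty\,g(y-m)\bigr|=0 .
\]
\end{theorem}

\begin{theorem}[Schwarz lemma in a half-plane]\label{thm:schwarz}
Let $u\in\cS_K((0,\infty)\times\R)$ satisfy $|u|\le1$. No periodicity is assumed. Then
\begin{equation}\label{eq:schwarz}
 |u(x,y)-u(x,y')|\le2H\left(\arctan\frac{|y-y'|}{2x}\right),
 \qquad H(\theta)=\frac{1-e^{-2\kappa\theta}}{1-e^{-\pi\kappa}} .
\end{equation}
In particular,
\[
 |\partial_yu(x,y)|\le\frac{2\kappa}{1-e^{-\pi\kappa}}\,\frac1x
\]
wherever this derivative exists. Both bounds are attained.
\end{theorem}

\begin{theorem}[Rotationally symmetric solutions]\label{thm:rotation}
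Let $\beta_n$ be the supremum of all $\beta$ with the following property: every $u\in\cS_K(B_1)$
which is invariant under the rotation by $2\pi/n$ satisfies $\osc_{B_r}u=O(r^\beta)$ as $r\to0$.
Then
\[
 \lim_{n\to\infty}\frac{\beta_n}{n}=\mu_K .
\]
\end{theorem}

\begin{remark}[Comparison with constant coefficients]
The slowest rate allowed by constant coefficients is $K^{-1/2}$, attained by
$e^{-x/\sqrt K}\sin y$. Theorem~\ref{thm:decay} gives $\mu_K\le K^{-1/2}$. Equality would contradict
Theorem~\ref{thm:profile}, because $g\notin C^2$. Hence $\mu_K<K^{-1/2}$ for every $K>1$. By
\eqref{eq:mu}, the product $\sqrt K\,\mu_K$ tends to $1$ as $K\to1$ and to $8/(3\pi)$ as
$K\to\infty$.
\end{remark}

\section{The two-point maximum principle}

We use the following facts from \cite[Chs.~2--4]{CC}. Functions in $\cS_K$ satisfy the maximum and
minimum principles. Locally bounded subsets of $\cS_K(\Omega)$ are locally equicontinuous, and
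$\cS_K(\Omega)$ is closed under locally uniform convergence. A nonnegative continuous viscosity
solution of $\Mm(D^2P)\le0$ in a connected open set is either positive or identically zero.

\subsection{Complex parametrization of the coefficients}

For $\tau\in\C$ and a real symmetric $2\times2$ matrix $X$, put
\[
 a_\tau=\begin{pmatrix}1&\Re\tau\\ \Re\tau&|\tau|^2\end{pmatrix},
 \qquad X[\tau]=a_\tau:X .
\]
Thus $X[\tau]$ is the value of the Hermitian form of $X$ on the vector $(1,\tau)$, and
$X[\overline\tau]=X[\tau]$. For a real symmetric $3\times3$ matrix $Y$, we write $Y[\tau,\nu]$ for
the value of its Hermitian form on $(1,\tau,\nu)$. Let
\[
 c=\sqrt K+\frac1{\sqrt K},\qquad
 \delta(\tau)=c\,\Im\tau-1-|\tau|^2=\kappa^2-\Bigl|\tau-\frac{ic}2\Bigr|^2,
 \qquad \cD=\{\tau:\delta(\tau)\ge0\}.
\]
The set $\cD$ is a closed disc in the upper half-plane, and
$\delta(-\overline\tau)=\delta(\tau)$.

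The matrix $a_\tau$ has trace $1+|\tau|^2$ and determinant $(\Im\tau)^2$. If $\Im\tau>0$ and
$p_1\ge p_2$ are its eigenvalues, it follows that
\begin{equation}\label{eq:factor}
 -\delta(\tau)=p_1+p_2-c\sqrt{p_1p_2}
 =\bigl(\sqrt{p_1}-\sqrt{Kp_2}\bigr)\bigl(\sqrt{p_1}-\sqrt{p_2/K}\bigr).
\end{equation}
Hence $\tau\in\cD$ if and only if $p_1\le Kp_2$. The positive multiples of the matrices $a_\tau$,
$\tau\in\cD$, are therefore exactly the positive multiples of the matrices $I\le a\le KI$. We
conclude that
\begin{equation}\label{eq:signs}
 \Mp(X)\ \text{has the sign of}\ \max_{\tau\in\cD}X[\tau],
 \qquad
 \Mm(X)\ \text{has the sign of}\ \min_{\tau\in\cD}X[\tau].
\end{equation}

\begin{lemma}[Strictness inside the disc]\label{lem:strict}
Let $X$ have eigenvalues $\lambda$ and $-K\lambda$, where $\lambda>0$. Then
\[
 X[\tau]\le-\frac{2K\lambda}{K-1}\,\delta(\tau)\qquad\text{for every }\tau\in\cD .
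\]
\end{lemma}

\begin{proof}
The trace inequality for symmetric matrices gives $X[\tau]\le\lambda(p_1-Kp_2)$. By
\eqref{eq:factor},
\[
 -\frac{2K}{K-1}\,\delta(\tau)-(p_1-Kp_2)
 =\frac{K+1}{K-1}\bigl(\sqrt{p_1}-\sqrt{Kp_2}\bigr)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Doubling of variables on a vertical line}

\begin{lemma}[Two-point inequality]\label{lem:twopoint}
Let $J$ be an open interval and $u\in\cS_K(J\times\R)$. Let $\psi=\psi(x,d,m)$ be of class $C^2$,
and suppose that $Z_u-\psi$ has a local maximum at $\zeta_0=(x_0,d_0,m_0)$. Then there are
$\tau\in\cD$ and $\nu\in\C$ such that
\begin{equation}\label{eq:twopoint}
 |\nu|^2\le\delta(\tau),\qquad D^2\psi(\zeta_0)[\tau,\nu]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
After adding $|\zeta-\zeta_0|^4$ to $\psi$, we may assume that the maximum is strict. Define the
linear map
\[
 \Pi(x_1,y_1,x_2,y_2)=\Bigl(\frac{x_1+x_2}2,\frac{y_1-y_2}2,\frac{y_1+y_2}2\Bigr)
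\]
and, for $\varepsilon>0$, the function
$\psi_\varepsilon=\psi\circ\Pi+\varepsilon^{-1}(x_1-x_2)^2$. We maximize
\[
 u(x_1,y_1)-u(x_2,y_2)-\psi_\varepsilon(x_1,y_1,x_2,y_2)
\]
over a small closed ball centred at $z_0=(x_0,m_0+d_0,x_0,m_0-d_0)$. As $\varepsilon\to0$, every
limit of maximum points satisfies $x_1=x_2$ and maximizes $Z_u-\psi$. The maximum points
$z_\varepsilon$ therefore converge to $z_0$, and they are interior for small $\varepsilon$.

Let $N_\varepsilon=D^2\psi_\varepsilon(z_\varepsilon)$. For each $\eta>0$, the theorem on sums
\cite[Theorem~3.2]{CIL} provides matrices $X_1$ and $X_2$, which occur in the closed second-order
superjets of $u$ and $-u$ respectively, such that
\begin{equation}\label{eq:sums}
 \begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le N_\varepsilon+\eta N_\varepsilon^2 .
\end{equation}
We choose $\eta$ so that $\eta\|N_\varepsilon\|^2\le\varepsilon$. Both $u$ and $-u$ belong to
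$\cS_K$, so $\Mp(X_1)\ge0$ and $\Mp(X_2)\ge0$. By \eqref{eq:signs}, there are
$\tau_1,\tau_2\in\cD$ with $X_1[\tau_1]\ge0$ and $X_2[\tau_2]\ge0$.

We evaluate \eqref{eq:sums}, as an inequality between Hermitian forms, on
$\xi=(1,\tau_1,1,\overline{\tau_2})$. The left side equals $X_1[\tau_1]+X_2[\tau_2]\ge0$. The
penalty $\varepsilon^{-1}(x_1-x_2)^2$ contributes nothing to the form of $N_\varepsilon$, because
the first and third entries of $\xi$ agree. With $\sigma=-\overline{\tau_2}\in\cD$, we have
\[
 \Pi\xi=(1,\tau,\nu),\qquad \tau=\frac{\tau_1+\sigma}2,\qquad \nu=\frac{\tau_1-\sigma}2 .
\]
Consequently
\[
 D^2\psi(\Pi z_\varepsilon)[\tau,\nu]\ge-C\varepsilon .
\]
The parallelogram identity gives
\[
 \delta(\tau)=\frac{\delta(\tau_1)+\delta(\sigma)}2+|\nu|^2\ge|\nu|^2 .
\]
The pairs $(\tau,\nu)$ satisfying this inequality form a compact set. Passing to a subsequence as
$\varepsilon\to0$, we obtain \eqref{eq:twopoint}.
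\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $R=(x_1,x_2)\times(d_1,d_2)$ be a bounded rectangle with $[x_1,x_2]\subset J$. Let
$u\in\cS_K(J\times\R)$ be bounded on $[x_1,x_2]\times\R$, and let
$W\in C^2(R)\cap C(\overline R)$ satisfy $\Mp(D^2W)\le0$. If
\[
 Z_u(x,d,m)\le W(x,d)\qquad\text{for all }m\in\R
\]
holds when $(x,d)\in\partial R$, then it holds when $(x,d)\in R$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let
\[
 \psi(x,d,m)=W(x,d)+\varepsilon(1+\kappa^2)(x-x_1)(x_2-x)+\varepsilon m^2 .
\]
The function $Z_u-\psi$ attains its maximum over $\overline R\times\R$. If this maximum is
positive, it is attained at a point with $(x,d)\in R$. For every $(\tau,\nu)$ with
$|\nu|^2\le\delta(\tau)$ we have $|\nu|\le\kappa$, and \eqref{eq:signs} gives
\[
 D^2\psi[\tau,\nu]=D^2W[\tau]-2\varepsilon(1+\kappa^2)+2\varepsilon|\nu|^2\le-2\varepsilon .
\]
This contradicts Lemma~\ref{lem:twopoint}. Hence $Z_u\le\psi$, and we let $\varepsilon\to0$.
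\end{proof}

\subsection{The Schwarz lemma}

\begin{proof}[Proof of Theorem~\ref{thm:schwarz}]
In polar coordinates $(r,\theta)$, the Hessian of $H(\theta)$ in the polar frame is
\[
 \frac1{r^2}\begin{pmatrix}0&-H'\\-H'&H''\end{pmatrix}.
\]
We have $H'>0$ and $H''=-2\kappa H'$, where $2\kappa=\sqrt K-1/\sqrt K$. The eigenvalues are thus
$r^{-2}H'/\sqrt K$ and $-r^{-2}H'\sqrt K$, and $\Mp(D^2H)=0$.

Let $0<\eta<L$. On the rectangle $(\eta,L)\times(0,L)$, consider
\[
 W(x,d)=2H\Bigl(\arg\bigl(x-\eta+i(d+\eta)\bigr)\Bigr)+\frac{2(x+d)}L .
\]
This function is nonnegative, and it is at least $2$ on the three sides other than $d=0$, because
$H(\pi/2)=1$. Also $Z_u\le2$, and $Z_u=0$ when $d=0$. Lemma~\ref{lem:comparison} gives $Z_u\le W$.
Letting $L\to\infty$ and $\eta\to0$, and applying the result to $\pm u$, we obtain
\eqref{eq:schwarz}. Letting $y'\to y$ gives the bound $H'(0)/x$ for the derivative.

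The function $u=\operatorname{sign}(\theta)H(|\theta|)$, $|\theta|<\pi/2$, belongs to
$C^{1,1}_{\rm loc}(\{x>0\})$. It satisfies $\Mp(D^2u)=0$ for $y>0$ and $\Mm(D^2u)=0$ for $y<0$, so
it solves an equation of the form \eqref{eq:main}. It gives equality in \eqref{eq:schwarz} when
$y'=-y$, and in the derivative bound when $y=0$.
\end{proof}

\section{The optimal decay rate}

\subsection{The extremal solution}

The following construction is the analogue in a strip of the barriers of \cite{Miller,Oddson}.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
For $0\le\vartheta\le\pi$, let
\[
 q(\vartheta)=\kappa\sin\vartheta+\sqrt{1+\kappa^2\sin^2\vartheta},
 \qquad\text{so that}\qquad q^2=1+2\kappa q\sin\vartheta .
\]
Define
\[
 t(\vartheta)=\int_0^\vartheta\frac{d\alpha}{q(\alpha)^2},\qquad
 \rho(\vartheta)=\exp\left(-2\kappa\int_0^\vartheta\frac{\cos\alpha}{q(\alpha)}\,d\alpha\right),
 \qquad \ell=t(\pi),
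\]
and regard $G=\rho\sin\vartheta$ as a function of $t\in[0,\ell]$. Since $d\vartheta/dt=q^2$ and
$d\rho/dt=-2\kappa q\rho\cos\vartheta$, the identity for $q^2$ gives
\begin{equation}\label{eq:G}
 G'=\rho\cos\vartheta,\qquad G''=-\rho(\sin\vartheta+2\kappa q)<0 .
\end{equation}
Therefore
\[
 G+G''=-2\kappa\rho q,\qquad GG''-(G')^2=-\rho^2q^2 .
\]
It follows that the Hessian of $(s,t)\mapsto e^{-s}G(t)$ has the eigenvalues
\begin{equation}\label{eq:eigen}
 \frac{e^{-s}\rho q}{\sqrt K}\qquad\text{and}\qquad-\sqrt K\,e^{-s}\rho q .
\end{equation}

We next compute $\ell$. Since $1/q=\sqrt{1+\kappa^2\sin^2\vartheta}-\kappa\sin\vartheta$, the
substitution $z=\kappa\cos\vartheta$ yields
\begin{align*}
 \ell&=\int_0^\pi(1+2\kappa^2\sin^2\vartheta)\,d\vartheta
      -2\int_{-\kappa}^{\kappa}\sqrt{1+\kappa^2-z^2}\,dz\\
     &=2(1+\kappa^2)\Bigl(\frac\pi2-\arctan\kappa\Bigr)-2\kappa .
\end{align*}
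Here $1+\kappa^2=(K+1)^2/(4K)$ and $\pi/2-\arctan\kappa=2\arctan K^{-1/2}$. Hence
$\ell=\pi\mu_K$.

Set $g(y)=G(\mu y)$ for $0\le y\le\pi$. This function vanishes at both endpoints, so its odd
$2\pi$-periodic extension is of class $C^{1,1}$. By \eqref{eq:G}, it is concave on $[0,\pi]$ and
$g''(0+)<0$; in particular $g\notin C^2(\R)$. By \eqref{eq:eigen}, $\Mp(D^2U)=0$ where $U>0$, and
by oddness $\Mm(D^2U)=0$ where $U<0$. Finally, $D^2U$ is $e^{-\mu x}$ times a periodic function of
$y$. The matrix $a$ realizing the corresponding extremum is therefore periodic and depends only on
$y$.
\end{proof}

Since $g$ is positive, concave and Lipschitz on $(0,\pi)$, we have
\begin{equation}\label{eq:gsize}
 C^{-1}d(\pi-d)\le g(d)\le Cd(\pi-d),\qquad 0\le d\le\pi .
\end{equation}

\subsection{The decay estimate}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By periodicity, $Z_u=0$ for $d=0$ and for $d=\pi$. Also $\omega_u(x)$ is the maximum of
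$Z_u(x,d,m)$ over $0\le d\le\pi$ and $m\in\R$.

\emph{Step 1: finiteness.} Let $x_0>1$, and let $B$ be the maximum of $\omega_u$ on
$[x_0-1,x_0+1]$. The function
\[
 W(x,d)=B\bigl((x-x_0)^2+Kd(\pi-d)\bigr)
\]
has Hessian $2B\diag(1,-K)$, so $\Mp(D^2W)=0$. It dominates $Z_u$ on the boundary of
$(x_0-1,x_0+1)\times(0,\pi)$. Lemma~\ref{lem:comparison} and \eqref{eq:gsize} give
\begin{equation}\label{eq:lip}
 Z_u(x_0,d,m)\le C\,g(d)\max_{[x_0-1,x_0+1]}\omega_u .
\end{equation}
In particular $A_u(x_0)<\infty$.

\emph{Step 2: monotonicity.} Let $x_0>1$ and $\varepsilon>0$, and put
\[
 W(x,d)=2A_u(x_0)\,U(x,d)+\varepsilon\,U(-x,d).
\]
The operator $\Mp$ is subadditive and invariant under reflections, so $\Mp(D^2W)\le0$ for
$0<d<\pi$. We have $Z_u\le W$ at $x=x_0$. By \eqref{eq:lip} and the growth assumption, the same
inequality holds at $x=L$ for all sufficiently large $L$. Lemma~\ref{lem:comparison} gives
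$Z_u\le W$ for all $x\ge x_0$. Letting $\varepsilon\to0$, we obtain $A_u(x)\le A_u(x_0)$.

\emph{Step 3: the affine part.} Taking $x_0=2$ in the first two steps, we find
\begin{equation}\label{eq:oscdecay}
 \omega_u(x)\le Ce^{-\mu x}\max_{[1,3]}\omega_u,\qquad x\ge2 .
\end{equation}
Let $u^+(x)=\max_yu(x,y)$ and $u^-(x)=\min_yu(x,y)$. If a smooth function $\varphi(x)$ touches
$u^+$ from above, then it touches $u$ from above. Hence $\Mp(\diag(\varphi'',0))\ge0$, that is,
$\varphi''\ge0$, at the point of contact. Thus $u^+$ is convex, and in the same way $u^-$ is
concave. Since $u^-\le u^+$, there is an affine function $b_0+b_1x$ between them. Now
\eqref{eq:decay} follows from \eqref{eq:oscdecay}, and $b_1=0$ when $u$ is bounded.

\emph{Step 4: optimality.} The solution $U$ is bounded for $x>0$, and its oscillation is a positive
multiple of $e^{-\mu x}$. The oscillation of the solution $U(-x,y)$ is a positive multiple of
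$e^{\mu x}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neumann}]
By scaling we may assume $h=\pi$. Because of the Neumann condition, the even $2\pi$-periodic
extension of $u$ belongs to $W^{2,2}_{\rm loc}$. It solves \eqref{eq:main} with the reflected
coefficients. Theorem~\ref{thm:decay} gives the estimate for $x\ge2$. For $x<2$ it is trivial,
since $b_0$ lies between $\inf u$ and $\sup u$.

For optimality, note that $q(\pi-\vartheta)=q(\vartheta)$, so that $t(\pi/2)=\ell/2$. By
\eqref{eq:G}, $g'(\pm\pi/2)=0$. Hence $U(x,y-\pi/2)$ satisfies the Neumann condition on $y=0$ and
$y=\pi$.
\end{proof}

\section{Asymptotic profile and rotational symmetry}

\subsection{Rigidity at the critical rate}

\begin{lemma}[Straight nodal lines]\label{lem:rigid}
Let $v\in\cS_K(\R^2)$ be $2\pi$-periodic in $y$, with $e^{\mu x}v$ bounded. Suppose that, for some
$A\ge0$,
\begin{equation}\label{eq:saturated}
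 \max_{m\in\R}Z_v(x,d,m)=2AU(x,d)\qquad\text{for all }x\in\R,\ 0<d<\pi .
\end{equation}
Then $v(x,y)=AU(x,y-m_0)$ for some $m_0\in\R$.
\end{lemma}

\begin{proof}
If $A=0$, then $v$ does not depend on $y$. As in Step~3 above it is affine, and the decay forces
$v=0$. Let $A>0$. After a translation in $y$, we may assume that the maximum in
\eqref{eq:saturated} at $(x,d)=(0,\pi/2)$ is attained at $m=0$.

We first show that $m=0$ is a maximum point for every $(x,d)$. Let $R\Subset\R\times(0,\pi)$ be an
open rectangle containing $(0,\pi/2)$. By \eqref{eq:eigen} and Lemma~\ref{lem:strict}, there is
$\varepsilon>0$, depending on $A$ and $R$, such that
\begin{equation}\label{eq:slack}
 A\,D^2U[\tau]\le-\varepsilon\,\delta(\tau)\qquad\text{in }R,\text{ for all }\tau\in\cD .
\end{equation}
Define
\[
 P(x,d)=\min_{m\in\R}\bigl[2AU(x,d)-Z_v(x,d,m)+\varepsilon m^2\bigr].
\]
This function is continuous and nonnegative, and $P(0,\pi/2)=0$. Suppose that $\varphi\in C^2$
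touches $P$ from below at a point of $R$. Then $Z_v-(2AU+\varepsilon m^2-\varphi)$ has a local
maximum above that point. Lemma~\ref{lem:twopoint} and \eqref{eq:slack} give a pair $(\tau,\nu)$
with
\[
 D^2\varphi[\tau]\le2A\,D^2U[\tau]+2\varepsilon|\nu|^2
 \le2\varepsilon\bigl(|\nu|^2-\delta(\tau)\bigr)\le0 .
\]
By \eqref{eq:signs}, $\Mm(D^2P)\le0$ in the viscosity sense. The strong maximum principle gives
$P=0$ in $R$. Both $2AU-Z_v$ and $\varepsilon m^2$ are nonnegative, so the minimum defining $P$ is
attained at $m=0$. Since $R$ was arbitrary,
\begin{equation}\label{eq:centre}
 Z_v(x,d,0)=2AU(x,d)=\max_mZ_v(x,d,m)\qquad\text{for all }x\in\R,\ 0<d<\pi .
\end{equation}

Put $f=v-AU$. The first equality in \eqref{eq:centre} says that $f$ is even in $y$. By
\eqref{eq:lip}, applied to translates of $\pm v$, the function $v(x,\cdot)$ is Lipschitz. The second
equality in \eqref{eq:centre} then gives $\partial_yv(x,d)=\partial_yv(x,-d)$ for almost every $d$.
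Since $\partial_yU$ is even, $\partial_yf$ is both even and odd. Hence $f=f(x)$.

If a smooth function $\varphi(x)$ touches $f$ from above at $x_0$, then $AU+\varphi$ touches $v$
from above at $(x_0,\pi/2)$. At this point
\[
 0\le\Mp\bigl(AD^2U+\diag(\varphi'',0)\bigr)\le\Mp\bigl(\diag(\varphi'',0)\bigr),
\]
so $\varphi''(x_0)\ge0$. Thus $f$ is convex. The same argument for $-v$ at $(x_0,-\pi/2)$ shows that
$f$ is concave. As $f(x)\to0$ when $x\to\infty$, we conclude that $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Subtracting $b_0+b_1x$ does not change $A_u$, so we assume $b_0=b_1=0$. Let $x_j\to\infty$ and
\[
 u_j(x,y)=e^{\mu x_j}u(x+x_j,y).
\]
By \eqref{eq:decay}, a subsequence converges locally uniformly to a periodic function
$v\in\cS_K(\R^2)$ such that $e^{\mu x}v$ is bounded. Moreover $Z_v\le2A_\infty U$ for $0<d<\pi$. By
Lemma~\ref{lem:rigid}, it is enough to prove \eqref{eq:saturated} with $A=A_\infty$.

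Suppose that \eqref{eq:saturated} fails at $(x_0,d_0)$. Put $A_j=A_u(x_j+x_0-1)$ and
\[
 P_j(x,d)=2A_jU(x,d)-\max_mZ_{u_j}(x,d,m),\qquad x>x_0-1,\quad 0\le d\le\pi .
\]
The monotonicity of $A_u$ gives $P_j\ge0$. If $\varphi$ touches $P_j$ from below at an interior
point, Lemma~\ref{lem:twopoint} gives $\tau\in\cD$ with
$D^2\varphi[\tau]\le2A_jD^2U[\tau]\le0$. Hence $\Mm(D^2P_j)\le0$. Since $A_j\to A_\infty$, there is
$\eta>0$ such that $P_j\ge\eta$ on a fixed small disc about $(x_0,d_0)$, for all large $j$.

We spread this bound by Hopf's barrier. On an annulus $r_1<|z-z_0|<r_2$, the function
\[
 e^{-N|z-z_0|^2}-e^{-Nr_2^2}
\]
satisfies $\Mm(D^2\,\cdot\,)>0$ when $N$ is large in terms of $K$ and $r_1$. We compare $P_j$ with
multiples of this function along a finite chain of annuli centred on the segment
$\{x_0\}\times(0,\pi)$, the outermost ones being tangent to $d=0$ and $d=\pi$. This gives
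\[
 P_j(x_0,d)\ge\eta'\,d(\pi-d),\qquad 0<d<\pi,
\]
with $\eta'>0$ independent of $j$. By \eqref{eq:gsize}, $A_u(x_j+x_0)\le A_j-\eta''$ for some
$\eta''>0$ independent of $j$. This is impossible, since $A_u(x_j+x_0)$ and $A_j$ both tend to
$A_\infty$.
\end{proof}

\subsection{Solutions with a rotational symmetry of high order}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
\emph{Lower bound.} Let $0<\mu'<\mu$. Choose $L\ge2$ with $Ce^{-\mu L}<e^{-\mu'L}$, where $C$ is the
constant in \eqref{eq:oscdecay}, and put $r_n=e^{-L/n}$. We claim that, for large $n$, every bounded
$u\in\cS_K(B_1)$ which is invariant under the rotation by $2\pi/n$ satisfies
\begin{equation}\label{eq:step}
 \osc_{B_{r_n}}u\le e^{-\mu'L}\osc_{B_1}u .
\end{equation}
By scaling and iteration, \eqref{eq:step} gives $\beta_n\ge n\mu'$.

If the claim fails, there are counterexamples $u_n$ for infinitely many $n$. We normalize them by
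$\inf u_n=0$ and $\sup u_n=1$, and set
\[
 v_n(x,y)=u_n\Bigl(1-\frac xn,\frac yn\Bigr).
\]
These functions belong to $\cS_K$ on discs which exhaust $\{x>0\}$. A subsequence converges locally
uniformly to some $v\in\cS_K((0,\infty)\times\R)$ with $0\le v\le1$. In the variables $(x,y)$, the
rotations by $2\pi/n$ converge locally uniformly to the translation by $(0,2\pi)$, so $v$ is
periodic. By the maximum principle and the symmetry, the oscillation of $u_n$ on $B_{r_n}$ equals its
oscillation on the arc $\{r_ne^{i\theta}:|\theta|\le\pi/n\}$. The rescaled arcs converge to
$\{L\}\times[-\pi,\pi]$. Hence $\omega_v(L)\ge e^{-\mu'L}$, which contradicts \eqref{eq:oscdecay}.

\emph{Upper bound.} Let $1<K'<K$, and let $V$ be the function of Theorem~\ref{thm:extremal} for the
ratio $K'$. In polar coordinates, set
\[
 u(r,\theta)=V(-n\log r,n\theta).
\]
This function is homogeneous of degree $n\mu_{K'}$, is invariant under the rotation by $2\pi/n$, and
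belongs to $C^{1,1}(B_1)$ when $n\mu_{K'}\ge2$. Almost everywhere, the matrix $n^{-2}r^2D^2u$ is
orthogonally equivalent to $D^2V+O(n^{-1}|\nabla V|)$. By \eqref{eq:G} and \eqref{eq:eigen}, the
eigenvalues of $D^2V$ have opposite signs, the ratio of the larger modulus to the smaller is $K'$,
and both moduli are bounded below by a positive constant times $|\nabla V|$. For large $n$, the
eigenvalues of $D^2u$ therefore have opposite signs, with a ratio of moduli at most $K$. Thus $u$
solves an equation of the form \eqref{eq:main}, and $\beta_n\le n\mu_{K'}$. We finish by letting
$K'\to K$ and $\mu'\to\mu$.
\end{proof}

\subsection{Restrictions}

The results concern scalar equations in two variables without lower-order terms. The dimension
enters through Lemma~\ref{lem:twopoint}. Dividing each of the two equations by a positive factor
allows one constraint to be imposed on the two points, and in the plane one constraint keeps them on
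a common vertical line.

The constraint must also be linear. If the two points are kept on a common circle, the curvature of
the constraint produces an additional term with no definite sign. For this reason
Theorem~\ref{thm:rotation} is only asymptotic. The exact value of $\beta_n$ is not determined for any
fixed $n\ge2$; the case $n=2$ is the question of \cite{BK} for even solutions.

\end{document}
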